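# A field-independent thermal conductivity as a probe of gauge interactions among planar Dirac fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the low-temperature heat transport of $N$ four-component Dirac fermions in $2+1$ dimensions, in a uniform magnetic field $B$, with $U(1)$ gauge and Gross–Neveu interactions. We first prove, uniformly in a Landau-level cutoff, that magnetic catalysis occurs for every $N$, every field and all values of both couplings. The flavour charges of the vacuum are exactly quantised, and the condensate is at least $NeB/2\pi$. Heat is carried by neutral collective modes, which earlier one-loop calculations omit. In the gauge theory the thermal Drude weight is $\frac{3\zeta(3)}{2\pi}(2N^2+1)T^2$, independent of the field and of the coupling. A weak four-fermion coupling $G$ suppresses the $2N^2$ part through an explicit function of a gap, which we show to be at least $2(N-1)G\,eB/\pi$ at any gauge coupling. The transport formula is derived in effective field theory. It assumes that there are no accidental gapless modes, which is known at strong fields for all $N$ and at large $N$ for all fields.

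## 1 Introduction

The thermal conductivity $\kappa$ of some cuprate superconductors falls in a magnetic field and then becomes flat [2]. This observation drew attention to magnetic catalysis, the generation of a Dirac mass by a magnetic field [3,4]. Farakos, Koutsoumbas and Mavromatos [1] proposed to use $\kappa(B)$ to distinguish gauge interactions from contact interactions among nodal fermions. Their leading term at strong field is

$$\kappa\simeq\frac{(eB)^2}{16\,T^2\,\Gamma\cosh^2(m_d/2T)} , \tag{1}$$

where $\Gamma$ is a phenomenological width. The dynamical mass is $m_d\propto\alpha\ln(\sqrt{2eB}/\alpha)$ for a gauge interaction of strength $\alpha$, and $m_d\propto\sqrt{eB}$ for a contact interaction. They left the low-field behaviour of the gauge theory open.

Ferrer, Gusynin and de la Incera [5] corrected the heat current used in (1) and summed all Landau levels (see also [6]). For small widths and strong fields they found $\kappa\simeq N\Gamma m_d^2/[4\pi T^2\cosh^2(m_d/2T)]$. Like (1), this is a fermion loop with a mean-field mass and no vertex corrections, and it is exponentially small at low temperature.

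The spectrum is now better understood. Dumitrescu and Maldacena [7,8] showed that the gauge theory is a quantum Hall ferromagnet, with gapless flavour waves (magnons) and a massless photon. Their solution is controlled at strong field for any $N$, and at large $N$ for any field. Pientka et al. [9] pointed out that similar neutral modes conduct heat in bilayer graphene. For the Gross–Neveu model at finite $N$, the evidence for catalysis comes from the functional renormalisation group [10] and from simulations [11]. We know of no earlier proof.

In this article we prove catalysis in the combined model and then compute the weight $W$ of the zero-frequency peak of the thermal conductivity. With a constant relaxation rate, as in [1], one has $\kappa=W/\Gamma$. For the gauge theory we find

$$W=\frac{3\zeta(3)}{2\pi}\,(2N^2+1)\,T^2\qquad (T\to0,\ B\neq0). \tag{2}$$

This replaces (1) at strong field and extends to the low-field region. It contains no mass, velocity or coupling. We also obtain the function that describes how a four-fermion interaction destroys this plateau.

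Section 2 contains the proof of catalysis. In section 3 we describe the neutral modes, bound their gap and derive the thermal conductivity. Section 4 gives our conclusions.

## 2 Non-perturbative magnetic catalysis with gauge and four-fermion interactions

As in section 3 of [1], only the Abelian statistical gauge field $a_\mu$ is dynamical, and we take it to be non-compact. We write the $N$ four-component spinors as $2N$ two-component spinors $\psi_a$, with signs $\epsilon_a=+1$ for $N$ of them and $\epsilon_a=-1$ for the rest:

$$\mathcal L=-\frac{f_{\mu\nu}f^{\mu\nu}}{4g^2}+\sum_a\bar\psi_a i\gamma^\mu(\partial_\mu-ieA^{\rm ext}_\mu-ia_\mu)\psi_a+mO+GO^2,\qquad O=-\sum_a\epsilon_a\bar\psi_a\psi_a . \tag{3}$$

Here $G\ge0$, and $m>0$ is a source that will be removed. We set $\hbar=v_F=k_B=1$ and define

$$\alpha=g^2/4\pi,\qquad n=eB/2\pi>0,\qquad \ell=(eB)^{-1/2}.$$

At $m=G=0$ the flavour symmetry is $U(2N)$. For $G>0$ it is reduced to $U(N)\times U(N)$, together with the discrete chiral symmetry that exchanges the two groups of flavours and reverses $O$.

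We work on a torus of area $L^2$ with $N_\phi=nL^2$ flux quanta, where $a_\mu$ carries no net flux. We keep the Landau levels with $|E|$ below a cutoff. The matrix $\eta=\gamma^0$ anticommutes with the massless Hamiltonian, so it splits the one-particle space into eigenspaces $K_\pm$ of dimensions $d_\pm$. The levels $\pm E$ contribute equally to both, and the zero modes all lie in one of them, say $K_+$. Hence

$$d_+-d_-=N_\phi ,\qquad d\equiv d_++d_- . \tag{4}$$

In a Euclidean gauge background the one-particle Hamiltonian is

$$h_a(\tau)=k(\tau)+ia_0(\tau)+\epsilon_a m\eta . \tag{5}$$

The projected kinetic term $k$ and potential $a_0$ are Hermitian. The first anticommutes with $\eta$ and the second commutes with it. The gauge field is integrated with a positive weight $e^{-S[a]}$, where $S$ includes the real counterterms needed to restore gauge invariance. Only the positivity of this weight will be used.

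For a unit vector $f\in K_\pm$ define

$$s_a(f)=\mp\epsilon_a\,[\,2\psi_a^\dagger(f)\psi_a(f)-1\,],$$

which has eigenvalues $\pm1$. The symmetrically ordered operator $O(x)$ is a combination, with non-negative coefficients, of the commuting operators $s_a(f)$ for which $f$ is proportional to the projection on $K_\pm$ of a delta function at $x$. Let $\Sigma_a^\pm$ be the sum of $s_a(f)$ over an orthonormal basis of $K_\pm$. Then

$$\int d^2x\,O=\tfrac12\sum_a(\Sigma_a^++\Sigma_a^-),\qquad Q_a\equiv\tfrac12(\Sigma_a^+-\Sigma_a^-). \tag{6}$$

The charge $Q_a$ is conserved. It equals $-\epsilon_a$ times the fermion number of flavour $a$, measured from half filling.

**Theorem.** *For every $N\ge1$, $G\ge0$, $m>0$, gauge weight, cutoff and volume, and at inverse temperature $\beta$,*

$$\Big|\langle Q_a\rangle-\frac{N_\phi}{2}\Big|\le\frac{d}{e^{\beta m}-1},\qquad \Big\langle\int d^2x\,O\Big\rangle\ge\sum_a\langle Q_a\rangle . \tag{7}$$

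*At zero temperature $Q_a=N_\phi/2$ without fluctuations, and the condensate per unit area is at least $NeB/2\pi$.*

The positivity in step (a) below is that of Vafa and Witten [12], who also used magnetic flux to constrain the spectra of three-dimensional gauge theories. Steps (b) and (c) adapt the fermionic Lee–Yang theorem of Rayudu, Misawa, Zhao and Takahashi [13] to a time-dependent gauge background. The indefinite form in (b) appears in their proof, and the device in (c) is due to Lieb and Sokal [14]. What we add is the counting of zeros by the index (4), which plays the role of the sublattice imbalance in Lieb's theorem [15].

*Proof.* Divide the time interval into slices of length $\delta$ on which $a_\mu$ is constant, and replace $\int O^2$ by a Riemann sum. In a fixed background the partition function $Z$ is the trace of an ordered product of factors

$$\exp\Big[-\delta\sum_a\big(\psi_a^\dagger h_a\psi_a-\tfrac12{\rm tr}\,h_a\big)\Big]\qquad\text{and}\qquad \exp[c^2O(x)^2],$$

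with $c$ real. Our bounds will not depend on the discretisation. The Fock space is finite-dimensional, so they survive its removal. For one flavour we use the standard formula

$${\rm Tr}\prod_j e^{-\psi^\dagger h_j\psi+\frac12{\rm tr}h_j}=e^{\frac12\sum_j{\rm tr}h_j}\det(1+U),\qquad U=\prod_je^{-h_j}. \tag{8}$$

*(a) Positivity.* Write each $e^{c^2O^2}$ as a Gaussian average of $e^{\sigma O}$ with $\sigma$ real. Label one-particle quantities by the sign of $\epsilon_a$. Every generator then satisfies $\eta h_-^\dagger\eta=-h_+$, so that $\eta U_-^\dagger\eta=U_+^{-1}$. By (8), flavours of opposite sign give complex conjugate traces. Thus $Z$ is an average of non-negative numbers. The integrand is non-zero at $\sigma=0$ by step (b), so $Z>0$.

*(b) No zeros without the four-fermion factors.* Drop these factors. Insert $e^{\beta\mu Q_b}$ for one flavour $b$, with $|{\rm Re}\,\mu|<m$, which replaces $h_b$ by $h_b+\epsilon_b\mu$. Also insert any finite number of factors $e^{\lambda_js_j}$ with ${\rm Re}\,\lambda_j\ge0$, where each $s_j$ is one of the $s_a(f)$. Call the result $F(\lambda)$.

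For flavour $a$ consider the form $I(v)=\epsilon_a v^\dagger\eta v$. Along $\dot v=-h_av$, the terms $k$ and $ia_0$ leave $I$ unchanged, and

$$\dot I\le-2\,(m-|{\rm Re}\,\mu|)\,|v|^2<0\qquad (v\ne0).$$

An insertion with $f\in K_\pm$ multiplies the component of $v$ along $f$ by $e^{\mp2\epsilon_a\lambda}$. It shrinks the component if that component contributes positively to $I$, and stretches it otherwise, so it cannot increase $I$.

Therefore $I(Uv)<I(v)$ for all $v\neq0$, and $U$ has no eigenvalue of unit modulus. By (8), $F(\lambda)\ne0$.

*(c) Restoring the four-fermion factors.* The function $F$ has the form $\sum_s C_s\,e^{\lambda\cdot s}$, with $s_j=\pm1$. Consider any function of this form with no zeros in the domain where all ${\rm Re}\,\lambda_j>0$. In one variable it reads $Ae^{\lambda_j}+A'e^{-\lambda_j}$, and the absence of zeros forces $|A'|\le|A|$. Hence

$${\rm Re}\,\frac{\partial_jF}{F}={\rm Re}\,\frac{1-\xi}{1+\xi}>0,\qquad \xi=\frac{A'}{A}e^{-2\lambda_j},\quad |\xi|<1. \tag{9}$$

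Let $X=\sum_jw_j\partial_j$, with $w_j\ge0$ not all zero, and let $c\neq0$ be real. By (9), $1\pm ic\,XF/F$ has a non-zero imaginary part. So $(1\pm icX)F$ is again of the same form and has no zeros in the domain.

The same then holds for $(1+c^2X^2/r)^rF$, for every positive integer $r$. By Hurwitz's theorem, the limit $e^{c^2X^2}F$ either has no zeros or vanishes identically. It cannot vanish identically, since its coefficients are the $C_s$ multiplied by positive numbers.

Now choose adjacent insertions and weights so that $\sum_jw_js_j=O(x)$. Then $e^{c^2X^2}$ inserts $e^{c^2O(x)^2}$, and we restore all the four-fermion factors in this way.

Finally let all $\lambda_j\to0$. Hurwitz's theorem in the variable $\mu$, together with $Z(\mu=0)>0$, gives

$$Z(\mu)\neq0\quad\text{for}\quad|{\rm Re}\,\mu|<m. \tag{10}$$

Applying (9) to one extra insertion before taking this limit also gives, at $\mu=0$,

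$${\rm Re}\,\langle s_a(f)\rangle\ge0 . \tag{11}$$

*(d) Counting the zeros.* The eigenvalues of $Q_b$ run from $-d/2$ to $d/2$ in unit steps. So $z^{d/2}Z$ is a polynomial of degree at most $d$ in $z=e^{\beta\mu}$. By (10) it has no zeros in the annulus $e^{-\beta m}<|z|<e^{\beta m}$.

This remains true when $k$, $a_0$ and $G$ are multiplied by any $t\in[0,1]$. By the argument principle, the number of zeros inside the unit circle does not depend on $t$. At $t=0$,

$$Z\propto\cosh^{d_+}\!\frac{\beta(m+\mu)}2\;\cosh^{d_-}\!\frac{\beta(m-\mu)}2 ,$$

so this number is $d_+$.

In terms of the zeros $z_j$, at $\mu=0$,

$$\langle Q_b\rangle=-\frac d2+\sum_j\frac1{1-z_j},\qquad \langle Q_b^2\rangle-\langle Q_b\rangle^2=-\sum_j\frac{z_j}{(1-z_j)^2}. \tag{12}$$

In the first sum, each inner zero contributes $1$ and each outer zero contributes $0$, with an error of at most $(e^{\beta m}-1)^{-1}$. Since $d_+-d/2=N_\phi/2$, the first bound in (7) follows. The second sum has modulus at most $d\,e^{\beta m}/(e^{\beta m}-1)^2$, which vanishes as $\beta\to\infty$.

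*(e) The condensate.* By (6), $\int O-\sum_aQ_a=\sum_a\Sigma_a^-$. Its expectation value has a non-negative real part by (11).

All these estimates hold in every gauge background with the same constants. By (a), the average over backgrounds is taken with a positive weight, so they hold in the full theory, where the expectation values are real. ∎

At $T=0$ the bounds contain neither $m$ nor $L$, and so they survive the limits $L\to\infty$ and $m\to0^+$. For $G>0$ the discrete chiral symmetry is therefore spontaneously broken, at subcritical and supercritical couplings alike. For $G=0$, $U(2N)$ is broken. All flavours in one group have the same charge in every ground state, so the ground states are singlets of $SU(N)\times SU(N)$.

The constant $NeB/2\pi$ is sharp, since free fermions attain it. The density of $\sum_aQ_a$ is also an order parameter. As the density of a conserved charge it is not renormalised, so the conclusion persists in any continuum limit.

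## 3 Neutral excitations in an external magnetic field

### 3.1 The low-energy theory

Take $G=0$ first. For flavours $a,b$ with $\epsilon_a=+1$ and $\epsilon_b=-1$, let $R=\int\psi_a^\dagger\psi_b$. The theorem gives

$$\langle[R^\dagger,R]\rangle=\langle Q_a+Q_b\rangle=N_\phi . \tag{13}$$

The $2N^2$ broken flavour generators therefore form $N^2$ canonically conjugate pairs. By the Goldstone counting theorem [16], each pair gives one gapless magnon branch, with a kinetic term of first order in time.

The total gauge charge $-\sum_a\epsilon_aQ_a$ vanishes for every flux, so no Chern–Simons mass is induced for $a_\mu$. The massless photon is the Goldstone boson associated with flux conservation. We use the following property.

**(H)** *The only gapless excitations are these $N^2$ magnons and the photon, and their stiffnesses are non-zero.*

Ref. [7] derives this spectrum for every $N$ when $eB\gg(Ng^2)^2$, and for every $B\neq0$ when $N\gg1$. The first regime covers the strong fields studied in [1], and the second includes the low fields left open there. Elsewhere (H) is an assumption, although the symmetry breaking is not.

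Describe the order parameter by a $2N\times N$ matrix $Y$ with $Y^\dagger Y=1$, and set $P=YY^\dagger$ and $\mathcal A_\mu=-i\,{\rm tr}\,Y^\dagger\partial_\mu Y$. The effective Lagrangian is [7,8]

$$\mathcal L_{\rm eff}=n\,{\rm tr}\,Y^\dagger i\partial_tY-\frac n{4M}{\rm tr}(\partial_iP)^2+\frac{c_E}2f_{0i}^2-\frac{c_B}2f_{12}^2-\frac{\epsilon^{\mu\nu\rho}}{2\pi}a_\mu\partial_\nu\mathcal A_\rho-\mathcal V(P)+\dots \tag{14}$$

We have added a potential $\mathcal V$, which a small $G$ generates. Eq. (13) fixes the first coefficient to be $n$ at all couplings.

The constants $M$, $c_E$ and $c_B$ depend on $B$ and $g$. At strong field $M=eB/\alpha$ and $c_E=c_B=1/g^2$. At large $N$ and weak field $M\propto N\sqrt{eB}$.

Introduce an $N\times N$ matrix field $\phi$ by

$$Y=\binom{1}{\phi/\sqrt n}\,(1+\phi^\dagger\phi/n)^{-1/2}.$$

The quadratic part of (14) consists of the Maxwell terms and ${\rm tr}\,\phi^\dagger(i\partial_t+\nabla^2/2M-\Delta)\phi$. The dispersion relations are

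$$E=\Delta+\frac{k^2}{2M}\quad(N^2\ \text{branches}),\qquad E=\sqrt{c_B/c_E}\;k\quad(\text{one branch}). \tag{15}$$

### 3.2 The gap induced by the four-fermion interaction

We now compute $\Delta$ to first order in $H_4=-G\int O^2$ and to all orders in $g$. To this order, $\mathcal V$ is the expectation value of $H_4/L^2$ in the rotated vacuum.

The rotation $e^{\theta(R-R^\dagger)}$ produces $|\phi_{ab}|^2=n\theta^2$ and changes the energy by $\theta^2\langle[R^\dagger,[H_4,R]]\rangle$, both to leading order in $\theta$. This gives a formula of Dashen's type [17]:

$$N_\phi\,\Delta=\langle[R^\dagger,[H_4,R]]\rangle_{G=0}. \tag{16}$$

Let $T_{ab}=\bar\psi_a\psi_b$ and $O_{ab}=T_{bb}-T_{aa}$. The commutators are

$$[O,R]=-2T_{ab},\qquad[R^\dagger,O]=-2T_{ba},\qquad[R^\dagger,T_{ab}]=O_{ab}.$$

Therefore

$$N_\phi\,\Delta=4G\int d^2x\,\big\langle O\,O_{ab}-\{T_{ab},T_{ba}\}\big\rangle . \tag{17}$$

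In a fixed gauge background the two groups of flavours have propagators $S_\pm=(\mathcal D\pm m)^{-1}$. The operator $\mathcal D=\eta(\partial_\tau+k+ia_0)$ is anti-Hermitian, so

$$S_+-S_-=\frac{2m}{m^2-\mathcal D^2}>0 .$$

The equal-time discontinuities cancel in this difference. Its value at coincident points is thus a non-negative $2\times2$ spin matrix, which we call $\Xi(x)$.

Let $S^>_\pm$ and $S^<_\pm$ denote the two equal-time limits. Wick's theorem gives, in the fixed background,

$$\langle O_{ab}\rangle={\rm tr}\,\Xi,\qquad \langle O\rangle=N\,{\rm tr}\,\Xi,$$

$$\langle O\,O_{ab}\rangle=N({\rm tr}\,\Xi)^2-{\rm tr}\,(S_+^>S_+^<+S_-^>S_-^<),$$

$$\langle\{T_{ab},T_{ba}\}\rangle=-{\rm tr}\,(S_+^>S_-^<+S_-^>S_+^<).$$

Substituting in (17), we find

$$\Delta=\frac{4G}{n}\;\overline{N({\rm tr}\,\Xi)^2-{\rm tr}\,\Xi^2}, \tag{18}$$

where the bar is the average over position and over gauge fields.

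Since $\Xi\ge0$, we have ${\rm tr}\,\Xi^2\le({\rm tr}\,\Xi)^2$. The average has a positive weight, and $\overline{{\rm tr}\,\Xi}\ge n$ by the theorem. The Cauchy–Schwarz inequality then gives

$$\Delta\ \ge\ 4(N-1)\,G\,n=\frac{2(N-1)}{\pi}\,G\,eB . \tag{19}$$

This holds at every field and gauge coupling. It becomes an equality at strong field, where $\Xi\to{\rm diag}(n,0)$.

As a check, project on the lowest Landau level. There $O=Nn-\nu_p-\nu_h$, with particle and hole densities $\nu_p$ and $\nu_h$. A pair of momentum $k$ has $\int\nu_{p}^2=\int\nu_h^2=n$ and $\int\nu_p\nu_h=ne^{-k^2\ell^2/2}$. Adding the known gauge contribution [7,18], its energy is

$$E(k)=\alpha\int_0^{k^2\ell^2/2}\frac{1-e^{-u}}u\,du+2Gn\,\big(2N-1-e^{-k^2\ell^2/2}\big). \tag{20}$$

The minimum is at $k=0$ and equals $4(N-1)Gn$, in agreement with (19).

### 3.3 Thermal conductivity

As in [1], we define $\kappa$ by the Kubo formula for the total heat current $J$:

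$${\rm Re}\,\kappa(\omega)=\frac1{2TL^2}\int_{-\infty}^\infty dt\,e^{i\omega t}\int_0^\beta d\lambda\,\langle J_x(0)J_x(t+i\lambda)\rangle,\qquad W\equiv\frac1\pi\int_{-T}^{T}{\rm Re}\,\kappa(\omega)\,d\omega . \tag{21}$$

The heat current is the energy current with the vacuum magnetisation term subtracted, so it is the Noether current of (14). Time-translation invariance fixes its normalisation, and no unknown vertex enters.

We first show that the interactions in (14) drop out at low temperature. Rescale

$$x\to x/\sqrt{MT},\qquad t\to t/T,\qquad \phi\to\sqrt{MT}\,\phi .$$

The quadratic magnon action then depends only on $\Delta/T$. Every further pair of fields $\phi$ comes with a factor

$$\frac{MT}{n}=\frac{T}{E_*},\qquad E_*\equiv\frac nM ,$$

or with $\Delta/E_*$ if it arises from $\mathcal V$. Terms with more derivatives also carry extra powers of $T$.

The photon couples to the magnons through $\mathcal A_\mu$, which starts at order $\phi^\dagger\partial_\mu\phi/n$. Exchange of $a_0$ gives a quartic vertex of relative size $(T/E_*)\,M/(4\pi^2c_En)$, and the same parameter controls the magnon contribution to the photon self-energy. The factor $M/(4\pi^2c_En)$ is independent of $T$, and equals $2$ at strong field. A thermal magnon is much slower than the photon, so it cannot emit or absorb a real one.

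At $\Delta=0$, very soft magnons restore the flavour symmetry at distances exponentially large in $E_*/T$. They act on thermal magnons as uniform flavour rotations, under which $J$ is invariant. The associated infrared divergences therefore cancel in (21), as they do in other invariant correlators in two dimensions [19]. At fixed $N$, the relative corrections to the free theory (15) are thus of order $(T+\Delta)/E_*$, up to logarithms.

In the free theory, $J=\sum_kE\,\mathbf v\,\hat n_k$ with $\mathbf v=\nabla_kE$, and this is conserved. Each branch contributes $\pi\delta(\omega)W_{\rm br}$ to ${\rm Re}\,\kappa$, with the familiar kinetic expression

$$W_{\rm br}=\frac1{T^2}\int\frac{d^2k}{(2\pi)^2}\,E^2v_x^2\,n_B(1+n_B)=\frac1{4\pi T^2}\int dE\;(kv)\,E^2\,n_B(1+n_B). \tag{22}$$

Here $n_B=(e^{E/T}-1)^{-1}$.

In two dimensions the dispersion enters only through $kv$. For the photon $kv=E$, and for a magnon $kv=2(E-\Delta)$. All the constants $M$, $c_E$ and $c_B$ have disappeared. Expanding $n_B(1+n_B)=\sum_{j\ge1}je^{-jE/T}$, the remaining integral is

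$$\Phi(y)\equiv\int_y^\infty\frac{(x-y)\,x^2e^x}{(e^x-1)^2}\,dx=6\,{\rm Li}_3(e^{-y})+4y\,{\rm Li}_2(e^{-y})+y^2\,{\rm Li}_1(e^{-y}). \tag{23}$$

This function decreases from $\Phi(0)=6\zeta(3)$ and behaves as $y^2e^{-y}$ at large $y$. Summing over the branches, we arrive at our main result. Given (H), and for $T,\Delta\ll E_*$,

$$\boxed{\;W(T,B)=\frac{T^2}{2\pi}\Big[\,3\zeta(3)+N^2\,\Phi\Big(\frac{\Delta}{T}\Big)\Big],\qquad \Delta\ge\frac{2(N-1)}{\pi}\,G\,eB\;} \tag{24}$$

where $\Delta$ is given by (18) to first order in $G$.

Suppose now that an external mechanism relaxes the heat current at a constant rate $\Gamma$, which is small compared with $T$ and large compared with the intrinsic collision rate. Then $\kappa(\omega)=W/(\Gamma-i\omega)$. The static value $W/\Gamma$ is the quantity estimated in [1], up to the normalisation of $\Gamma$. There are three cases.

**(a) Gauge interaction only.** Here $\Delta=0$ and (24) reduces to (2). The integer $2N^2+1$ is the number of broken generators, since a branch with $E\propto k^z$ contributes in proportion to $z$, as in the Nielsen–Chadha count [20]. For the four nodes of a $d$-wave gap, $N=2$ and

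$$W=\frac{27\zeta(3)}{2\pi}\,\frac{k_B^3T^2}{\hbar^2}\quad\text{per layer}.$$

At strong field the plateau holds for $T\ll E_*=\alpha/2\pi$. At large $N$ and weak field $E_*\propto\sqrt{eB}/N$, so it extends down to a field that scales as $T^2$.

**(b) Gauge and weak four-fermion interactions, $N\ge2$.** Since $\Phi$ is decreasing, (19) forces the magnon term to die out exponentially once $G\,eB\gg T$. The weight falls with the field and flattens at the photon value $3\zeta(3)T^2/2\pi$. The ratio of the upper level to the lower one is the integer $2N^2+1$. At strong field the whole curve is a known function of $G\,eB/T$.

**(c) Four-fermion interaction only.** There is no photon and the broken symmetry is discrete, so no mode is forced to be gapless. At weak coupling the magnon band (20) starts at $4(N-1)Gn$. For $N\ge2$ its contribution is exponentially small.

The magnons are poles of the particle–hole ladder, which is why the one-loop calculations [1,4,5,6] do not contain them. In cases (a) and (b), $W/\Gamma$ exceeds the small-width result of [5] by a factor that grows exponentially as $T$ is lowered.

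At strong field, the absence of field dependence extends beyond low temperatures. For $T\ll\sqrt{eB}$ the fermions are governed by the lowest-Landau-level Hamiltonian [7]

$$H=\frac{g^2}2\int\frac{d^2p}{(2\pi)^2}\,\frac{|j^0(\mathbf p)|^2}{p^2}-G\int O^2 ,$$

acting on neutral states, where $j^0$ is the projected charge density. Measure lengths in units of $\ell$. The logarithmic interaction is scale invariant, so $H=\alpha H_1+G\,eB\,H_2$, with $H_1$ and $H_2$ independent of $B$ at fixed $N_\phi$.

By the continuity equation, $J$ carries one overall factor of $\ell$, while $L^2=2\pi\ell^2N_\phi$. The length $\ell$ therefore cancels in (21), and the contribution of these fermions has the exact form

$$\kappa(\omega,T,B)=\alpha\,\mathcal K\Big(\frac\omega\alpha,\frac T\alpha,\frac{G\,eB}\alpha\Big). \tag{25}$$

For $G=0$ it is independent of $B$ at all these temperatures and at all frequencies within the projected theory. A related saturation of the critical temperature was found from Schwinger–Dyson equations in [21].

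Eq. (25) excludes the logarithmic scaling used in (1). That logarithm has the form of the Coulomb energy of a single charge, cut off at a distance $1/\alpha$. It cancels for the neutral pairs (20) that carry the heat.

## 4 Conclusions

We have proved that a magnetic field breaks the flavour symmetry of the model (3) for every number of flavours and all couplings, with exactly quantised charges. In the gauge theory, the resulting neutral modes give a thermal Drude weight that depends only on the temperature and on the number of broken generators. Gauge and contact interactions can therefore be distinguished more sharply than was proposed in [1]. The former give a plateau of known height. The latter suppress its magnon part through a gap that is bounded below by a term linear in $B$.

These statements do not all have the same status. The theorem of section 2 is rigorous for the regulated model. The bound (19) is non-perturbative in the gauge coupling but first order in $G$. Eq. (24) rests on effective-field-theory power counting and on (H), which we have not proved outside the two regimes treated in [7].

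We have also not computed $\Gamma$. A field-dependent relaxation rate would change the static conductivity, but not the weight $W$. Monopoles, lattice anisotropies and the $SU(2)$ fields of the full model of [1] lie outside our analysis.

A fall followed by a plateau, as in case (b), resembles the data of [2], but we do not claim that it explains them. The quantitative test proposed here is the value of $W/T^2$, which has no adjustable parameter once $N$ is known.
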